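\documentclass[11pt,oneside]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clK}{\mathcal{K}}
\newcommand{\RP}{\mathcal{C}^{\alpha}_g}
\newcommand{\fkX}{\mathfrak{X}}
\newcommand{\Diff}{\operatorname{Diff}}

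\begin{document}

\title{A short proof of the homogenisation limit for composite fluid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transport noise in fluid dynamics can be derived by homogenising a flow map that is the composition of a rapidly fluctuating flow and a slow flow. Diamantakis, Hu and Leahy proved that such a composition converges to a stochastic flow of diffeomorphisms, by combining the theories of rough flows and stochastic flows with the It\^o--Wentzell formula. We give a self-contained proof that uses none of these. It rests on one Taylor estimate for ordinary differential equations, of the type introduced by Davie, which we prove for the whole flow map by doubling the time step. The estimate yields the regularity of the limit, the convergence and the limiting equation. It also removes the loss of two derivatives in the original theorem.
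\end{abstract}

\textbf{MSC Classification (2020):} 60L20, 60L90, 60H10, 60F17, 76M50.

\tableofcontents

\section{Introduction}

Simulations of the ocean and the atmosphere leave many scales of motion unresolved, and the effect of these scales is often represented by noise. In Stochastic Advection by Lie Transport (SALT) \cite{Holm2015}, the noise is placed in the trajectories of the fluid particles. The map $g_t$ taking particle labels to positions is then a flow of diffeomorphisms that solves a Stratonovich stochastic differential equation (SDE)
\begin{equation}\label{eq:salt}
\dd g_t(X)=u_t(g_t(X))\,\dd t+\sum_{k=1}^K\xi_k(g_t(X))\circ\dd W^k_t\,,\qquad g_0(X)=X\,.
\end{equation}

Cotter, Gottwald and Holm \cite{CGH2017} proposed to derive \eqref{eq:salt} from deterministic dynamics with two time scales; see also \cite{DW2025}. Diamantakis, Hu and Leahy \cite{DHL} gave a rigorous derivation at the level of flow maps. They consider $g^\varepsilon=\Xi^\varepsilon\circ\bar g^\varepsilon$ on the torus, where $\Xi^\varepsilon$ is driven by a fast chaotic signal through $C^{n+2}$ vector fields and $\bar g^\varepsilon$ is the flow of a slow $C^n$ velocity. Their main theorem \cite[Theorem 2.4]{DHL} states that $g^\varepsilon$ converges in law, as a curve of $C^{n-2}$ diffeomorphisms, to a flow of $C^n$ diffeomorphisms of the form \eqref{eq:salt}. A different route to transport noise, which we do not pursue, homogenises the Eulerian equations of motion \cite{FP2021,DH2023}.

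The proof in \cite{DHL} follows the principle of Kelly and Melbourne \cite{KM2016,KM2017}: if the solution depends continuously on the signal and its iterated integrals, in the sense of Lyons \cite{Lyons1998}, then it inherits their convergence in law. The work lies in proving this continuity in a space of diffeomorphisms and in finding the equation of the limit. For these two tasks, \cite{DHL} invokes the theorem on smooth rough flows \cite[Chapter 11]{FV2010}, a theorem on perturbations of the L\'evy area \cite{FO2009}, the agreement of rough and stochastic differential equations \cite[Chapter 9]{FH2020}, Kunita's theorem on stochastic flows \cite{Kunita1990} and the It\^o--Wentzell formula.

\paragraph{Main contributions.}
We keep the principle of Kelly and Melbourne, and replace these five results by one estimate for ordinary differential equations (ODEs), Proposition \ref{prop:taylor}. For a single trajectory, the estimate goes back to Davie \cite{Davie2008} and to Friz and Victoir \cite{FV2008}. Our observation is that it is no harder to prove for the whole flow map, in a norm whose balls are compact in $C^n$. Compactness then turns uniform convergence into $C^n$ convergence, so no stability estimate for the derivatives of the fast flow is needed. Beyond calculus and classical ODE theory, the proof uses only the Arzel\`a--Ascoli theorem and basic It\^o calculus. The result, Theorem \ref{thm:main}, contains \cite[Theorem 2.4]{DHL} and gives convergence in $C^n$ rather than $C^{n-2}$.

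\paragraph{Outline of the paper.}
\begin{itemize}
\item Section \ref{sec:homog} sets out the model and contains the proof. The fast flow is treated in Section \ref{sec:fast} and the composite flow in Section \ref{sec:limit}.
\item Section \ref{sec:compare} compares the argument with earlier ones and records where its ingredients come from.
\item Section \ref{sec:conclusion} closes with two questions.
\item Appendix \ref{app} recalls two classical facts and treats slow velocities that are not adapted.
\end{itemize}

\section{Homogenisation of the composite flow map}\label{sec:homog}

Fix $T>0$, an integer $n\ge2$ and vector fields $\sigma_1,\dots,\sigma_K\in\fkX_{C^{n+2}}(\bbT^d)$. Repeated indices $k,l$ are summed from $1$ to $K$. The fast signal solves $\dot\lambda^\varepsilon=\varepsilon^{-2}h(\lambda^\varepsilon)$ on a compact submanifold of $\bbR^K$, from a random initial point. Its integral $B^\varepsilon_t=\varepsilon^{-1}\int_0^t\lambda^\varepsilon_r\,\dd r$ is a random $C^1$ path. Given a random slow velocity $\bar u^\varepsilon$, the model of \cite{DHL} is
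\begin{equation}\label{eq:model}
g^\varepsilon_t=\Xi^\varepsilon_t\circ\bar g^\varepsilon_t\,,\qquad
\dot\Xi^\varepsilon_t=\sigma_k(\Xi^\varepsilon_t)\,\dot B^{\varepsilon,k}_t\,,\qquad
\dot{\bar g}^\varepsilon_t=\bar u^\varepsilon_t(\bar g^\varepsilon_t)\,,\qquad
\Xi^\varepsilon_0=\bar g^\varepsilon_0=\id\,.
\end{equation}

We regard functions on $\bbT^d$ as periodic functions on $\bbR^d$, write $|\cdot|_\infty$ for the supremum norm, and lift all flows to $\bbR^d$. Let $\clG$ be the group of $C^n$ diffeomorphisms of $\bbR^d$ of the form $\id+v$ with $v$ periodic, equipped with the $C^n$ distance. We use two classical facts, whose proofs are recalled in Appendix \ref{app:facts}.
\begin{enumerate}
\item[(F1)] Composition and inversion are continuous on $\clG$.
\item[(F2)] For $p\ge1$ and $b\in C([0,T];\fkX_{C^p}(\bbT^d))$, the flow of $\dot x=b_t(x)$ from time $s$ to time $t$ is a $C^p$ diffeomorphism, and it depends continuously in $C^p$ on $(b,s,t)$.
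\end{enumerate}
By (F1), convergence in $\clG$ implies convergence in $\Diff_{C^n}(\bbT^d)$, that is, $C^n$ convergence of the induced maps of the torus and of their inverses. We may therefore work in $\clG$ throughout.

The \emph{lift} of a $C^1$ path $Z:[0,T]\to\bbR^K$ is the pair $\bZ=(Z,\bbZ)$ given, for $s\le t$, by $Z_{st}=Z_t-Z_s$ and $\bbZ^{kl}_{st}=\int_s^tZ^k_{sr}\dot Z^l_r\,\dd r$. Splitting the integral at $m\in[s,t]$ gives Chen's relation
\begin{equation}\label{eq:chen}
\bbZ^{kl}_{st}=\bbZ^{kl}_{sm}+\bbZ^{kl}_{mt}+Z^k_{sm}Z^l_{mt}\,.
\end{equation}
Fix $\alpha\in(\frac13,\frac12)$. As in \cite[Definition A.1]{DHL}, the space $\RP$ of geometric rough paths is the closure of the set of lifts of $C^1$ paths for the norm
\[
|\bZ|_\alpha=\sup_{s<t}\frac{|Z_{st}|}{(t-s)^\alpha}+\sup_{s<t}\frac{|\bbZ_{st}|}{(t-s)^{2\alpha}}\,.
\]
This definition is all that we need from rough path theory. Of the hypotheses on the fast signal in \cite[Assumption 2.1]{DHL}, we use only the following.

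\begin{assumption}[Weak invariance principle]\label{asm:wip}
As $\varepsilon\to0$, the lift $\bB^\varepsilon$ of $B^\varepsilon$ converges in law in $\RP$ to $\bB=(B,\bbB)$. Here $B$ is a Brownian motion with positive definite covariance $\Sigma$ and, for a constant antisymmetric matrix $\widetilde\Gamma$,
\[
\bbB^{kl}_{st}=\int_s^tB^k_{sr}\circ\dd B^l_r+\widetilde\Gamma^{kl}(t-s)\,.
\]
\end{assumption}

The limit $\bB$ is denoted by $\bB^{\widetilde\Gamma}$ in \cite{DHL}. We set
\[
W=\Sigma^{-1/2}B\,,\qquad \xi=\sigma\Sigma^{1/2}\,,\qquad \Gamma=\Sigma^{-1/2}\widetilde\Gamma\Sigma^{-1/2}\,,
\]
and write $\bbF$ for the completed filtration of the standard Brownian motion $W$.

\subsection{A Taylor estimate for the fast flow}\label{sec:fast}

We first choose the norm. Let $f$ range over the partial derivatives of order $n+2$ of the components of $\sigma$, and put
\[
\varpi(r)=r+\max_f\,\sup_{x\ne y}\,|f(x)-f(y)|\min\Big\{1,\frac r{|x-y|}\Big\}\,.
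\]
Then $\varpi$ is an increasing modulus of continuity for all these functions. It satisfies $\varpi(\kappa r)\le\kappa\varpi(r)$ for $\kappa\ge1$, and $\varpi(r)\to0$ as $r\to0$ because each $f$ is bounded and uniformly continuous. For an arbitrary periodic function $f$, define
\[
\|f\|_0=|f|_\infty+\sup_{x\neq y}\frac{|f(x)-f(y)|}{\varpi(|x-y|)}\,,\qquad
\|f\|_{j+1}=\|f\|_j+\sum_{i=1}^d\|\partial_if\|_j\,,\qquad \|f\|=\|f\|_n\,.
\]
For vector- and tensor-valued functions, we add the norms of the components. The norm $\|\cdot\|$ bounds the Lipschitz constant, and it is bounded by a multiple of the $C^{n+1}$ norm. It is finite on $\sigma$, $D\sigma$ and $D^2\sigma$. By the Arzel\`a--Ascoli theorem, its closed balls are compact in $C^n$.

\begin{lemma}[Products and compositions]\label{lem:norm}
Let $f,f_1,f_2$ and $v$ be periodic with finite norm, and let $\phi=\id+v$. Then
\begin{equation}\label{eq:comp}
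\|f_1f_2\|\le\|f_1\|\,\|f_2\|\,,\qquad \|f\circ\phi\|\le(1+\|v\|)^{n+1}\|f\|\,.
\end{equation}
If $\|v\|\le1$ then, whenever the right-hand sides are finite,
\begin{equation}\label{eq:tay}
\|f\circ\phi-f\|\le2^{n+1}\|Df\|\,\|v\|\,,\qquad
\|f\circ\phi-f-Df\,v\|\le2^{n+1}\|D^2f\|\,\|v\|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The product inequality holds for $\|\cdot\|_0$, and passes from $j$ to $j+1$ by the Leibniz rule. The map $\phi$ is Lipschitz with constant $\kappa=1+\|v\|$, so $\|f\circ\phi\|_0\le\kappa\|f\|_0$. Suppose that $j<n$ and that $\|f\circ\phi\|_j\le\kappa^{j+1}\|f\|_j$ for all $f$. Since $\partial_i(f\circ\phi)=(\partial_if)\circ\phi+\sum_q((\partial_qf)\circ\phi)\,\partial_iv^q$, we have
\[
\|f\circ\phi\|_{j+1}\le\kappa^{j+1}\Big(\|f\|_j+\sum_q\|\partial_qf\|_j\Big(1+\sum_i\|\partial_iv^q\|_j\Big)\Big)\le\kappa^{j+2}\|f\|_{j+1}\,.
\]
This proves \eqref{eq:comp}. For \eqref{eq:tay}, apply \eqref{eq:comp} under the integral sign in the Taylor remainders $\int_0^1Df(\id+rv)\,v\,\dd r$ and $\int_0^1(1-r)D^2f(\id+rv)(v,v)\,\dd r$.
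\end{proof}

For a $C^1$ path $Z$, let $\phi_{st}$ be the flow of $\dot x=\sigma_k(x)\dot Z^k$ from time $s$ to time $t$. Its second order Taylor approximation is
\begin{equation}\label{eq:psi}
\psi_{st}=\id+\sigma_kZ^k_{st}+\sigma_{kl}\bbZ^{kl}_{st}\,,\qquad \sigma_{kl}=(D\sigma_l)\,\sigma_k\,.
\end{equation}
Note that $\psi_{st}$ makes sense for every $\bZ\in\RP$, and that $\sigma_{kl}$ and $D\sigma_{kl}$ have finite norm. Fix an exponent $\theta$ with $1<\theta<3\alpha$.

\begin{proposition}[Taylor estimate]\label{prop:taylor}
For every $A>0$ there is $\tau_0\in(0,1]$ such that, for all $C^1$ paths with $|\bZ|_\alpha\le A$,
\begin{equation}\label{eq:key}
\|\phi_{st}-\psi_{st}\|\le(t-s)^\theta\quad\text{and}\quad\|\phi_{st}-\id\|\le\tfrac12\qquad\text{whenever }0\le t-s\le\tau_0\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $v_{st}=\phi_{st}-\id$ and $R_{st}=\phi_{st}-\psi_{st}$. The constants $C,C_0,C_1$ below depend only on $A$, $\sigma$ and $n$. Call an interval $[s,t]$ of length $\tau\le1$ \emph{good} if $\|R_{st}\|\le\tau^\theta$. On a good interval, \eqref{eq:psi} and $\theta>2\alpha$ give
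\begin{equation}\label{eq:good}
\|v_{st}-\sigma_kZ^k_{st}\|\le C_0\tau^{2\alpha}\,,\qquad\|v_{st}\|\le C_0\tau^\alpha\,.
\end{equation}
We require $C_0\tau_0^\alpha\le\frac12$. It then suffices to show that every interval of length at most $\tau_0$ is good.

\emph{An interval with good halves is good.} Let $[s,t]$ have length $2\tau\le\tau_0$, midpoint $m$ and good halves. Put $\phi=\phi_{sm}$. The flow property reads $v_{st}=v_{sm}+v_{mt}\circ\phi$, and with \eqref{eq:chen} it gives
\begin{equation}\label{eq:split}
R_{st}=R_{sm}+R_{mt}\circ\phi+\big(\sigma_l\circ\phi-\sigma_l-\sigma_{kl}Z^k_{sm}\big)Z^l_{mt}+\big(\sigma_{kl}\circ\phi-\sigma_{kl}\big)\bbZ^{kl}_{mt}\,.
\end{equation}
The first bracket equals
\[
\big(\sigma_l\circ\phi-\sigma_l-D\sigma_l\,v_{sm}\big)+D\sigma_l\,\big(v_{sm}-\sigma_kZ^k_{sm}\big)\,.
\]
By Lemma \ref{lem:norm} and \eqref{eq:good}, its norm is at most $C\tau^{2\alpha}$, and the norm of the second bracket in \eqref{eq:split} is at most $C\tau^\alpha$. Using \eqref{eq:comp} for $R_{mt}\circ\phi$, and $\theta+\alpha>3\alpha$, we obtain
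\[
\|R_{st}\|\le\tau^\theta+(1+C_0\tau^\alpha)^{n+1}\tau^\theta+C\tau^{3\alpha}\le2\tau^\theta+C_1\tau^{3\alpha}\,.
\]
This is at most $(2\tau)^\theta$ provided that $C_1\tau_0^{3\alpha-\theta}\le2^\theta-2$, which is our second and last requirement on $\tau_0$.

\emph{Very short intervals are good.} Here the constants in $O(\cdot)$ may depend on the path $Z$. By (F2) with $p=n+1$, the norms $\|v_{st}\|$ are bounded. Hence \eqref{eq:comp} and the identity
\[
v_{st}=\int_s^t(\sigma_k\circ\phi_{sr})\,\dot Z^k_r\,\dd r
\]
give $\|v_{st}\|=O(t-s)$. The same identity and \eqref{eq:tay} then give $\|v_{st}-\sigma_kZ^k_{st}\|=O((t-s)^2)$. Since $\bbZ_{st}=O((t-s)^2)$ and $\theta<2$, all sufficiently short intervals are good.

Now bisect any interval of length at most $\tau_0$ repeatedly, until all the pieces are good, and merge them back in pairs.
\end{proof}

For $\bZ\in\RP$ and $t\in[0,T]$, consider the Milstein approximation
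\[
S^N_t(\bZ)=\psi_{t_{N-1}t_N}\circ\dots\circ\psi_{t_0t_1}\,,\qquad t_i=it/N\,.
\]
For fixed $N$, it is continuous in $(\bZ,t)$ for the uniform distance between maps.

\begin{theorem}[Continuity of the fast flow]\label{thm:fast}
For all $\bZ\in\RP$ and $t\in[0,T]$, the maps $S^N_t(\bZ)$ converge uniformly to some $\Phi_t(\bZ)\in\clG$. The map $\Phi:\RP\times[0,T]\to\clG$ is continuous, and $\Phi_t(\bZ)=\phi_{0t}$ for lifts of $C^1$ paths. Moreover, if $|\bZ|_\alpha<A$, then
\begin{equation}\label{eq:limexp}
|\Phi_t(\bZ)-\psi_{st}\circ\Phi_s(\bZ)|_\infty\le(t-s)^\theta\qquad\text{for }0\le t-s\le\tau_0(A)\,.
\end{equation}
\end{theorem}

\begin{proof}
It suffices to work on the open set $U=\{\bZ\in\RP:|\bZ|_\alpha<A\}$, in which the lifts of $C^1$ paths are dense. Suppose first that $\bZ\in U$ is such a lift.

\emph{The flows lie in one compact set.} By \eqref{eq:key}, every $\phi_{st}$ is a composition of at most $\lceil T/\tau_0\rceil$ maps $\id+v$ with $\|v\|\le\frac12$. Each of them shrinks distances by a factor of at most two, and $\|(\id+w)\circ(\id+v)-\id\|\le\frac12+2^{n+1}\|w\|$ by \eqref{eq:comp}. So there is $L$, independent of $\bZ$, such that all the $\phi_{st}$ belong to
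\[
\clK=\big\{\phi=\id+w:\ \|w\|\le L\,,\ \ |\phi(x)-\phi(y)|\ge|x-y|/L\ \text{ for all }x,y\in\bbR^d\big\}\,.
\]
An element of $\clK$ is injective and has an invertible derivative, and its image is both open and closed. Thus $\clK\subset\clG$. The set $\clK$ is compact in $C^n$. It is therefore closed for the uniform distance, and the uniform and $C^n$ topologies agree on it.

\emph{The approximations converge uniformly.} Let $N\ge T/\tau_0$, $x_0=x$ and $x_{i+1}=\psi_{t_it_{i+1}}(x_i)$. Then
\[
\phi_{0t}(x)-S^N_t(\bZ)(x)=\sum_{i=0}^{N-1}\Big[\phi_{t_{i+1}t}\big(\phi_{t_it_{i+1}}(x_i)\big)-\phi_{t_{i+1}t}\big(\psi_{t_it_{i+1}}(x_i)\big)\Big]\,.
\]
The elements of $\clK$ are $(1+L)$-Lipschitz, so \eqref{eq:key} gives
\begin{equation}\label{eq:fan}
|\phi_{0t}-S^N_t(\bZ)|_\infty\le\eta_N:=(1+L)\,T^\theta N^{1-\theta}\,.
\end{equation}

\emph{Passage to all of $U$.} By \eqref{eq:fan} and density, $|S^N_t(\bZ)-S^M_t(\bZ)|_\infty\le\eta_N+\eta_M$ on $U\times[0,T]$ for $N,M\ge T/\tau_0$. Since $\eta_N\to0$, the $S^N$ converge uniformly there. The limit $\Phi$ is continuous for the uniform distance and equals $\phi_{0t}$ on lifts of $C^1$ paths. By density it takes its values in $\clK$, so it is continuous into $\clG$. Finally, \eqref{eq:limexp} follows from \eqref{eq:key} for lifts of $C^1$ paths, because $\phi_{0t}=\phi_{st}\circ\phi_{0s}$, and it extends to $U$ by continuity.
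\end{proof}

\subsection{Statement and proof of the limit theorem}\label{sec:limit}

The hypothesis on the slow velocity is \cite[Assumption 2.3]{DHL}.

\begin{assumption}[Slow velocity]\label{asm:slow}
There is a continuous map $V:\RP\to C([0,T];\fkX_{C^n}(\bbT^d))$ with $\bar u^\varepsilon=V(\bB^\varepsilon)$ for all $\varepsilon$.
\end{assumption}

Let $\bar g$ be the flow of $\bar u=V(\bB)$, and define
\begin{equation}\label{eq:defs}
\Xi_t=\Phi_t(\bB)\,,\qquad g_t=\Xi_t\circ\bar g_t\,,\qquad u_t=\Xi_{t*}\bar u_t+\tfrac12\Gamma^{kl}[\xi_k,\xi_l]\,.
\end{equation}
Here $\Xi_{t*}\bar u_t=(D\Xi_t\,\bar u_t)\circ\Xi_t^{-1}$ is the push-forward, and $[\xi_k,\xi_l]=\xi_{kl}-\xi_{lk}$ with $\xi_{kl}=(D\xi_l)\,\xi_k$.

\begin{theorem}[Homogenised limit]\label{thm:main}
Let Assumptions \ref{asm:wip} and \ref{asm:slow} hold.
\begin{enumerate}[(i)]
\item As $\varepsilon\to0$, $g^\varepsilon$ converges in law to $g=\Xi\circ\bar g$ in $C([0,T];\Diff_{C^n}(\bbT^d))$.
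\item If $\bar u$ is $\bbF$-adapted, then so is $g$, and for each $X\in\bbT^d$ the process $g(X)$ is the unique strong solution of
\begin{equation}\label{eq:sde}
\dd g_t(X)=\Big(\Xi_{t*}\bar u_t+\tfrac12\Gamma^{kl}[\xi_k,\xi_l]\Big)(g_t(X))\,\dd t+\xi_k(g_t(X))\circ\dd W^k_t\,,\qquad g_0(X)=X\,.
\end{equation}
In particular, taking $V=0$, the process $\Xi$ is the stochastic flow of \eqref{eq:sde} with $\bar u=0$.
\end{enumerate}
\end{theorem}

The adaptedness of $\bar u$ is implicit in \cite[Theorem 2.4]{DHL}, and is necessary for its conclusion; see Remark \ref{rem:adapted}.

\begin{proof}
\emph{Convergence.} Let $\Psi_t(\bZ)$ be the flow of $V(\bZ)$. By Theorem \ref{thm:fast}, (F2) and (F1), the map $\Upsilon_t(\bZ)=\Phi_t(\bZ)\circ\Psi_t(\bZ)$ is continuous from $\RP\times[0,T]$ to $\clG$. As $[0,T]$ is compact, $\Upsilon:\RP\to C([0,T];\clG)$ is continuous. Since $g^\varepsilon=\Upsilon(\bB^\varepsilon)$ and $g=\Upsilon(\bB)$, part (i) follows from Assumption \ref{asm:wip}.

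\emph{The increments of $g$.} Fix a realisation of $\bB$ and a label $X$. Write $X_t=g_t(X)$ and $\bar X_t=\bar g_t(X)$, and let $\psi_{st}$ be the map \eqref{eq:psi} for $\bZ=\bB$. The error terms below are uniform in $s$ as $\tau=t-s\downarrow0$. Put $Y=\Xi_s(\bar X_t)$. The ordinary chain rule gives
\[
Y-X_s=\int_s^tD\Xi_s(\bar X_r)\,\bar u_r(\bar X_r)\,\dd r=\tau\,(\Xi_{s*}\bar u_s)(X_s)+o(\tau)\,,
\]
because the integrand is jointly continuous in $(s,r)$. Evaluate \eqref{eq:limexp} at the point $\bar X_t$. As $\psi_{st}-\id$ has Lipschitz constant $O(\tau^\alpha)$, we get
\[
X_t=\psi_{st}(Y)+o(\tau)=\psi_{st}(X_s)+\tau\,(\Xi_{s*}\bar u_s)(X_s)+o(\tau)\,.
\]
In terms of the It\^o integrals $I^{kl}_{st}=\int_s^tW^k_{sr}\,\dd W^l_r$, we have $\bbB_{st}=\Sigma^{1/2}\big(I_{st}+\frac\tau2\mathrm{Id}+\tau\Gamma\big)\Sigma^{1/2}$. Also $\Gamma^{kl}\xi_{kl}=\frac12\Gamma^{kl}[\xi_k,\xi_l]$, by antisymmetry. Substituting into \eqref{eq:psi} yields
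\begin{equation}\label{eq:incr}
X_t-X_s=\big(u_s+\tfrac12\xi_{kk}\big)(X_s)\,\tau+\xi_k(X_s)W^k_{st}+\xi_{kl}(X_s)I^{kl}_{st}+o(\tau)\,.
\end{equation}

\emph{The equation.} The map $S^N_t(\bB)$ involves $\bB$ only up to time $t$, so $\Xi$ is adapted. If $\bar u$ is adapted, then so is $\bar g$, by Picard iteration, and hence so are $g$ and $u$. Sum \eqref{eq:incr} over the partition $t_i=it/N$ of $[0,t]$. The terms $\xi_{kl}(X_{t_i})I^{kl}_{t_it_{i+1}}$ are martingale differences with second moments $O(N^{-2})$, so their sum tends to zero in $L^2$. The errors add up to $o(1)$ almost surely. The remaining sums are left-point Riemann sums of continuous adapted processes. Letting $N\to\infty$ in probability, we find
\begin{equation}\label{eq:ito}
X_t=X+\int_0^t\big(u_r+\tfrac12\xi_{kk}\big)(X_r)\,\dd r+\int_0^t\xi_k(X_r)\,\dd W^k_r\,.
\end{equation}
Both sides are continuous, so almost surely this holds for all $t$. It is the It\^o form of \eqref{eq:sde}.

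\emph{Uniqueness.} Since $n\ge2$, the $C^1$ norm of $u_t$ is a continuous adapted process. Let $\rho$ be the first time at which it is at least $M$, or $T$ if there is no such time. For any other adapted solution $X'$ of \eqref{eq:ito}, the It\^o isometry gives
\[
\bbE|X_{t\wedge\rho}-X'_{t\wedge\rho}|^2\le C_M\int_0^t\bbE|X_{r\wedge\rho}-X'_{r\wedge\rho}|^2\,\dd r<\infty\,.
\]
By Gronwall's lemma the two solutions agree up to time $\rho$. Now let $M\to\infty$.
\end{proof}

\begin{remark}[Adaptedness]\label{rem:adapted}
The statement in \cite{DHL} asserts that $g$ is adapted. This forces $\bar u$ to be adapted, because $\bar g=\Xi^{-1}\circ g$ and $\bar u_t\circ\bar g_t$ is the left derivative of $\bar g$ at $t$. (At $t=0$, use the right-continuity of $\bbF$.) Part (ii) therefore covers every case in which that assertion holds. Assumption \ref{asm:slow} alone does not imply adaptedness, as the constant vector field $V_t(\bZ)=(Z^1_{0T},0,\dots,0)$ shows. The property is used in \cite{DHL} when Kunita's theorem is applied, and is made explicit in Section 3.1 there. Without it there is no notion of strong solution, but part (i) is unaffected. Equation \eqref{eq:sde} also remains true, with an anticipating Stratonovich integral, as we show in Appendix \ref{app:anticipating}.
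\end{remark}

\section{Comparison with earlier proofs}\label{sec:compare}

\subsection{The original argument}

In \cite{DHL}, the continuity of $\Phi$ is quoted from the theory of rough flows. The proof of that result in \cite[Chapters 10 and 11]{FV2010} first estimates one solution, then the difference of two solutions, and then the derivatives of the flow through the equations that they satisfy. Here only an estimate of the first kind is made, and compactness does the rest.

The limit is identified in \cite{DHL} in stages. The area correction is converted into a drift, the resulting rough equation is converted into an SDE for $\Xi$, and the It\^o--Wentzell formula gives the SDE for $g$. In \eqref{eq:incr}, the bracket drift, the It\^o correction and the push-forward of $\bar u$ appear together as terms of one expansion.

The two derivatives are lost in \cite{DHL} through a local Lipschitz estimate for composition, stated there without proof as Lemma A.1. Convergence in law needs only the continuity (F1), which costs no derivatives.

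\subsection{Related methods and sources of the ideas}

Describing solutions by the expansion \eqref{eq:limexp} is Davie's idea \cite{Davie2008}. Friz and Victoir \cite{FV2008} prove such expansions by bisection for single trajectories of ODEs, uniformly in the rough path norm, and then pass to the limit. Taking the flow map as the basic object is the viewpoint of Bailleul \cite{Bailleul2015}, developed further by Brault and Lejay \cite{BL2,BL3}. These works are the closest to Section \ref{sec:fast}.

In \cite{Bailleul2015,BL2,BL3} the flow is built by a non-linear sewing lemma. This requires control of the compositions of approximate flows over partitions and, separately, of their Lipschitz constants. Higher derivatives need a further argument; see \cite[Section 4.2]{BC}, and \cite{CL,DFJS} for functional-analytic treatments. Those results apply in much greater generality than ours. The present setting allows two shortcuts. The exact flows of $C^1$ paths are already available, so we never estimate a derivative of $S^N$. And \eqref{eq:comp} treats all derivatives at once, with a constant close to one, which is what the doubling step needs.

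The remaining devices are standard. The telescoping sum leading to \eqref{eq:fan} is the classical convergence proof for one-step methods \cite{HNW}, and it is also used in \cite{FV2010,Bailleul2015}. Discarding the iterated It\^o integrals by orthogonality is the usual way to compare rough and It\^o integrals \cite[Chapter 5]{FH2020}. The reading of It\^o--Wentzell formulas as rules for composing expansions is developed systematically in \cite{DFJS}.

\section{Concluding Remarks and Open Questions}\label{sec:conclusion}

We have derived the homogenisation theorem for composite flows from the single estimate \eqref{eq:key}. Composing it over consecutive intervals confines the fast flows to a compact set of diffeomorphisms. Telescoping it shows that they depend continuously on the signal. Summing it along a trajectory produces the SALT equation.

\paragraph{Open questions.}
\begin{itemize}
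\item The compactness argument is qualitative. It does not give the local Lipschitz continuity of $\Phi$ in time-H\"older norms, which is quoted in \cite{DHL} but is not needed for the convergence of $g^\varepsilon$. Which rates of convergence for $g^\varepsilon$ follow from \eqref{eq:fan} and a quantitative invariance principle?
\item The norm $\|\cdot\|$ uses the linear structure of the torus. Is there an equally short intrinsic argument on a closed manifold?
\end{itemize}

\appendix
\section{Appendix}\label{app}

\subsection{Diffeomorphisms and ordinary flows}\label{app:facts}

Both (F1) and (F2) rest on the following observation. If $f_j\to f$ and $\phi_j\to\phi$ uniformly, and $f$ is uniformly continuous, then
\begin{equation}\label{eq:uc}
|f_j\circ\phi_j-f\circ\phi|_\infty\le|f_j-f|_\infty+|f\circ\phi_j-f\circ\phi|_\infty\longrightarrow0\,.
\end{equation}

\emph{Proof of (F1).} By the chain rule, each derivative of $\chi\circ\phi$ of order at most $n$ is a polynomial in the functions $(D^i\chi)\circ\phi$ and $D^i\phi$ with $i\le n$. So composition is continuous by \eqref{eq:uc}. If $\phi_j\to\phi$ in $\clG$, then $|\phi_j^{-1}-\phi^{-1}|_\infty\le\operatorname{Lip}(\phi^{-1})\,|\phi_j-\phi|_\infty\to0$. Each derivative of $\phi^{-1}$ of order between $1$ and $n$ is a polynomial in $1/\det D\phi$ and the $D^i\phi$ with $i\le n$, composed with $\phi^{-1}$. So \eqref{eq:uc} applies again. \qed

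\emph{Proof of (F2).} The flow $\phi_{st}$ of $b$ is of class $C^p$, and its derivatives solve the differentiated equations \cite[Chapter V]{Hartman}. Its inverse is the backward flow. Gronwall's lemma gives continuity in $(b,s,t)$ for the uniform distance. For $1\le j\le p$, the derivative $Y=D^j\phi_{st}$ solves a linear equation
\[
\partial_tY=(Db_t\circ\phi_{st})\,Y+P_j\,,
\]
where $P_j$ is a polynomial in the $(D^ib_t)\circ\phi_{st}$ with $i\le j$ and the $D^i\phi_{st}$ with $i<j$. By induction on $j$ and \eqref{eq:uc}, the coefficients of this equation are continuous in $(b,s,t)$ for the uniform distance. By Gronwall's lemma, so is $Y$. \qed

\subsection{Anticipating slow velocities}\label{app:anticipating}

This complement is not used in the proof of Theorem \ref{thm:main}. For a continuous process $f$ that need not be adapted, we interpret $\int_0^tf\circ\dd W^l$ as the limit in probability of $\sum_i\frac12(f_{t_i}+f_{t_{i+1}})W^l_{t_it_{i+1}}$, where $t_i=it/N$. General results on anticipating Stratonovich equations can be found in \cite{OP1989,CFV2007}.

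\begin{proposition}
Under Assumptions \ref{asm:wip} and \ref{asm:slow} alone, $g(X)$ satisfies \eqref{eq:sde} in this sense.
\end{proposition}

\begin{proof}
The expansion \eqref{eq:incr} did not use adaptedness. It implies that $X_t-X_s=\xi_k(X_s)W^k_{st}+O(\tau^{2\alpha})$, and hence that $\xi_l(X_t)=\xi_l(X_s)+\xi_{kl}(X_s)W^k_{st}+O(\tau^{2\alpha})$. Since $3\alpha>1$, we may rewrite \eqref{eq:incr} as
\[
X_t-X_s=u_s(X_s)\,\tau+\tfrac12\big(\xi_l(X_s)+\xi_l(X_t)\big)W^l_{st}+\xi_{kl}(X_s)J^{kl}_{st}+o(\tau)\,,
\]
where $J^{kl}_{st}=I^{kl}_{st}+\frac12\delta^{kl}\tau-\frac12W^k_{st}W^l_{st}$. For fixed $k,l$, the variables $J_i=J^{kl}_{t_it_{i+1}}$ are independent and centred, with $\bbE J_i^2=O(N^{-2})$. It remains to show that $\sum_if_{t_i}J_i\to0$ in probability for every continuous process $f$.

Divide $[0,t]$ into $M$ equal blocks, and let $f^M$ be equal on each block to the value of $f$ at its left endpoint. The sum of the $J_i$ over the points $t_i$ in one block tends to zero in $L^2$. Hence $\sum_if^M_{t_i}J_i\to0$ in probability for fixed $M$. Replacing $f^M$ by $f$ changes the sum by at most $\sup|f-f^M|\sum_i|J_i|$. The first factor tends to zero almost surely as $M\to\infty$, and the second is bounded in $L^1$ uniformly in $N$.
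\end{proof}

\begin{thebibliography}{99}

\bibitem{Bailleul2015} I.~Bailleul. Flows driven by rough paths. \emph{Rev. Mat. Iberoam.}, 31(3):901--934, 2015.

\bibitem{BC} I.~Bailleul and R.~Catellier. Non-explosion criteria for rough differential equations driven by unbounded vector fields. arXiv:1802.04605.

\bibitem{BL2} A.~Brault and A.~Lejay. The non-linear sewing lemma II: Lipschitz continuous formulation. arXiv:1810.11988.

\bibitem{BL3} A.~Brault and A.~Lejay. The non-linear sewing lemma III: Stability and generic properties. arXiv:2004.11581.

\bibitem{CGH2017} C.~J. Cotter, G.~A. Gottwald and D.~D. Holm. Stochastic partial differential fluid equations as a diffusive limit of deterministic Lagrangian multi-time dynamics. \emph{Proc. R. Soc. A}, 473(2205):20170388, 2017.

\bibitem{CFV2007} L.~Coutin, P.~Friz and N.~Victoir. Good rough path sequences and applications to anticipating stochastic calculus. \emph{Ann. Probab.}, 35(3):1172--1193, 2007.

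\bibitem{CL} L.~Coutin and A.~Lejay. Sensitivity of rough differential equations: an approach through the Omega lemma. arXiv:1712.04705.

\bibitem{DFJS} J.~R. Dause, P.~K. Friz, A.~Jentzen and J.~Song. Controlled fields, rough stochastic calculus, and It\^o--Wentzell--Alekseev--Gr\"obner identities. arXiv:2603.05388, 2026.

\bibitem{Davie2008} A.~M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, 2008. arXiv:0710.0772.

\bibitem{DH2023} A.~Debussche and M.~Hofmanov\'a. Rough analysis of two scale systems. arXiv:2306.15781, 2023.

\bibitem{DHL} T.~Diamantakis, R.~Hu and J.-M. Leahy. Variational closures for composite homogenised fluid flows. arXiv:2409.10408.

\bibitem{DW2025} T.~Diamantakis and J.~Woodfield. L\'evy areas, Wong--Zakai anomalies in diffusive limits of deterministic Lagrangian multitime dynamics. \emph{SIAM J. Appl. Dyn. Syst.}, 24(1):836--893, 2025.

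\bibitem{FP2021} F.~Flandoli and U.~Pappalettera. 2D Euler equations with Stratonovich transport noise as a large-scale stochastic model reduction. \emph{J. Nonlinear Sci.}, 31:24, 2021.

\bibitem{FH2020} P.~K. Friz and M.~Hairer. \emph{A Course on Rough Paths}. Springer, second edition, 2020.

\bibitem{FO2009} P.~Friz and H.~Oberhauser. Rough path limits of the Wong--Zakai type with a modified drift term. \emph{J. Funct. Anal.}, 256(10):3236--3256, 2009.

\bibitem{FV2008} P.~Friz and N.~Victoir. Euler estimates for rough differential equations. \emph{J. Differential Equations}, 244(2):388--412, 2008.

\bibitem{FV2010} P.~K. Friz and N.~B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{HNW} E.~Hairer, S.~P. N{\o}rsett and G.~Wanner. \emph{Solving Ordinary Differential Equations I}. Springer, second edition, 1993.

\bibitem{Hartman} P.~Hartman. \emph{Ordinary Differential Equations}. SIAM, second edition, 2002.

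\bibitem{Holm2015} D.~D. Holm. Variational principles for stochastic fluid dynamics. \emph{Proc. R. Soc. A}, 471(2176):20140963, 2015.

\bibitem{KM2016} D.~Kelly and I.~Melbourne. Smooth approximation of stochastic differential equations. \emph{Ann. Probab.}, 44(1):479--520, 2016.

\bibitem{KM2017} D.~Kelly and I.~Melbourne. Deterministic homogenization for fast--slow systems with chaotic noise. \emph{J. Funct. Anal.}, 272(10):4063--4102, 2017.

\bibitem{Kunita1990} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{Lyons1998} T.~J. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoam.}, 14(2):215--310, 1998.

\bibitem{OP1989} D.~Ocone and \'E.~Pardoux. A generalized It\^o--Ventzell formula. Application to a class of anticipating stochastic differential equations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 25(1):39--71, 1989.

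\end{thebibliography}

\end{document}
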